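\documentclass[fleqn, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[paper=letterpaper, margin=74pt]{geometry}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = blue, citecolor = blue}

\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{{\bar{p}}}
\newcommand{\qq}{{\bar{q}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Duality for Algebraic Intersection Spaces]{A Direct Proof of Duality for Algebraic Intersection Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Geske's theorem that algebraic intersection spaces of complementary perversities are Poincar\'e dual when their local duality obstructions vanish.
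The duality pairing is given by one formula in the intersection numbers of the complement of a tubular neighborhood of the singular set, and its nondegeneracy is checked directly.
For Witt spaces the formula is visibly graded symmetric.
It produces exactly Geske's untwisted pairings, and shows that their signature is the Novikov signature.
No hypothesis is added to the original statements.
\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e duality usually fails once a variety acquires singularities.
The intersection homology of Goresky and MacPherson \cite{GM} restores it by restricting the chains.
Banagl's theory of intersection spaces \cite{Ba} restores it by altering the space near its singular set.
Such an alteration is not always possible, and even for spaces of depth one Banagl and Chriestenson \cite{BaC} met obstructions both to the construction and to its duality.

Geske \cite{Ge} removed the existence problem by working with chain complexes.
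Let $X$ be a compact oriented $n$-dimensional pseudomanifold that is a subvariety of an analytic manifold, let $T$ be a tubular neighborhood of its singular set, and let $M = X - T^\circ$.
From a perversity $\pp$ and a local choice, called an \bi{intersection approximation}, he builds a chain complex $I^\pp$ over an arbitrary field, the \bi{algebraic intersection space}.
His main theorem \cite[Theorem 5.1]{Ge} provides isomorphisms
\begin{align*}
H_r(I^\pp) \cong H^{n-r}(I^\qq)
\end{align*}
for complementary perversities, whenever the \bi{local duality obstructions} of the two approximations vanish.
Two further results complete the theory for Witt spaces.
In even dimension there is an approximation whose obstructions vanish \cite[Theorem 4.10]{Ge}.
In dimension divisible by four, the duality can be realized by symmetric \bi{untwisted} pairings, whose rational signature is the Novikov signature of $M$ \cite[Propositions 7.3 and 7.6, Theorem 7.5]{Ge}.
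This paper reproves all three results.

The original proof of duality constructs auxiliary exact triangles and applies the octahedral axiom twice.
This yields a ladder of long exact sequences with a missing rung, which is supplied by a splitting lemma of Banagl \cite[Lemma 2.46]{Ba}.
A separate analysis of the splittings is then needed to make the pairing symmetric.
The topological precedents are in \cite[Chapter 2]{Ba} and \cite[Theorem 9.5 and Section 11]{BaC}, where the signature argument builds on work of Spiegel \cite{Sp}.
Other routes to duality attach a fundamental class to the intersection space (Klimczak \cite{Kl}, Wrazidlo \cite{Wr}) or use Verdier duality (Agust\'in, Essig and Fern\'andez de Bobadilla \cite{AF}, \cite{AEF}).
These give more structure, but they restrict the singularities or the link bundles and do not cover Geske's theorem.

We instead write the pairing down, in formula \eqref{pairing}.
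The proof uses Lefschetz duality, the exact sequences of a pair and of a mapping cone, and annihilators of subspaces.
It needs no triangulated category and no splitting lemma, and it assumes no lemma of \cite{Ge}.
Our contribution is this formula and the arguments based on it.
The definitions are Geske's, as are two ideas in the local theory: reading the obstructions as intersection numbers \cite[Proposition 4.7]{Ge}, and removing them by passing to an annihilator.
Discarding a summand that has a Lagrangian subspace is the classical way to compute a signature \cite{MH}, and is also the method of \cite[Section 11]{BaC}.

Section \ref{Motivation} explains where the formula comes from, and Section \ref{Preliminary} states the form of Lefschetz duality that we use.
Section \ref{Local} translates approximations and obstructions into linear algebra and proves existence.
Section \ref{Global} proves the duality theorem.
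Section \ref{Pairing} identifies the untwisted pairings and computes their signature.

\section{Motivation}\label{Motivation}

The homology of an intersection space $I$ lies between the absolute and the relative homology of $M$, in the sense that the natural map factors as
\begin{align*}
H_\bullet(M) \xrightarrow{h} H_\bullet(I) \xrightarrow{v} H_\bullet(M,\partial M).
\end{align*}
The two outer spaces are dual to each other.
So two classes of $I$ already have an intersection number if one of them comes from $M$: lift that class along $h$, apply $v$ to the other, and intersect in $M$.
Once a complement of $\im h$ is chosen, this rule prescribes three of the four blocks of a bilinear form.
We set the fourth block equal to zero.

The rule is consistent and nondegenerate because $\ker h$ and $\im v$ turn out to be annihilators of each other.
It also treats the two variables alike.
The ladder argument splits $v$ in one variable and $h$ in the other, which is why symmetry has to be recovered afterwards.

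\section{Preliminary Results}\label{Preliminary}

\subsection{Denotations and Assumptions}
All chains and homology groups have coefficients in a fixed field $k$.
The pair $(\pp,\qq)$ consists of complementary Goresky--MacPherson perversities; in particular, the intersection homology of a manifold is its ordinary homology.

We take $X$ and its closed tubular neighborhood $T$ as in \cite[Section 5.1]{Ge}.
For example, $X$ may be any equidimensional complex projective variety.
The only features of this setting that we use are:
\begin{enumerate}[-]
\item $T$ is a compact oriented $n$-dimensional stratified pseudomanifold with boundary;
\item $M = X - T^\circ$ is a compact oriented $n$-manifold with $\partial M = \partial T$.
\end{enumerate}
Put $V = H_\bullet(\partial M)$, and name the maps in the exact sequence of the pair:
\begin{align*}
\cdots \to V_r \xrightarrow{\iota} H_r(M) \xrightarrow{j} H_r(M,\partial M) \xrightarrow{\delta} V_{r-1} \to \cdots.
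\end{align*}

Subspaces and complements are always graded, and pairings are zero outside complementary degrees.
We write $U^\perp$ for the annihilator of $U$.
For a perfect pairing of finite-dimensional spaces, $U^{\perp\perp} = U$, and complementary subspaces have complementary annihilators.

\subsection{Lefschetz Duality}
We quote one theorem.
It is \cite[Theorem 7.10]{FM}, together with the compatibility with the boundary established in its proof; see also \cite[Section 8.3]{Fr}.

\begin{thm}[Lefschetz duality]\label{lefschetz}
Let $W$ be a compact oriented $n$-dimensional stratified pseudomanifold whose boundary is a manifold.
There are perfect pairings
\begin{align*}
IH^\pp_r(W) \times IH^\qq_{n-r}(W,\partial W) \to k, \quad (x,z) \mapsto x \cdot z,
\end{align*}
such that $\iota_W\alpha \cdot z = \pm\, \alpha \cdot \delta_W z$ for $\alpha \in H_r(\partial W)$.
Here $\iota_W$ is induced by inclusion, $\delta_W$ is the connecting map, the right side is the perfect intersection pairing of the closed manifold $\partial W$, and the sign depends only on the degrees.
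\end{thm}

For $W = M$ we use the classical pairing, which evaluates the cup product of the dual cohomology classes on the fundamental class.
We set $z \cdot x = (-1)^{|x||z|}\, x \cdot z$, and absorb the signs of Theorem \ref{lefschetz} for $M$ into the pairing on $V$.
Then
\begin{align}\label{adjoint}
\iota\alpha \cdot z = \alpha \cdot \delta z, \qquad jx \cdot y = x \cdot jy
\end{align}
for $\alpha \in V$, $z \in H_\bullet(M,\partial M)$ and $x, y \in H_\bullet(M)$.
The second identity is graded commutativity of the cup product.
The pairing on $V$ is symmetric up to signs that depend only on degrees, so its left and right annihilators coincide.

\section{Local Construction}\label{Local}

\subsection{Duality and the Kernel of the Boundary}
Define
\begin{align*}
K^\pp = \ker\left[\iota_T : V \to IH^\pp_\bullet(T)\right].
\end{align*}
The next lemma is the familiar ``half lives, half dies'' principle.

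\begin{lem}\label{half}
$K^\pp = (K^\qq)^\perp$.
\end{lem}
\begin{proof}
By Theorem \ref{lefschetz}, $\iota_T\alpha = 0$ if and only if $\alpha \cdot \delta_T z = 0$ for all $z \in IH^\qq_\bullet(T,\partial T)$.
By exactness, the classes $\delta_T z$ make up $K^\qq$.
\end{proof}

\subsection{Approximations and Obstructions}
A \bi{$\pp$ algebraic intersection approximation} is a chain map $f^\pp : A^\pp \to C_\bullet(\partial T)$ such that $\iota_T f^\pp_*$ maps $H_\bullet(A^\pp)$ isomorphically onto $\im \iota_T \subset IH^\pp_\bullet(T)$.
Equivalently,
\begin{align*}
f^\pp_* \text{ is injective and } V = K^\pp \oplus L^\pp, \quad \text{where } L^\pp = \im f^\pp_*.
\end{align*}
Every complement $L$ of $K^\pp$ arises in this way: give $L$ the zero differential, and send each element of a homogeneous basis to a cycle representing it.

We recall the obstructions of \cite[Section 4.4]{Ge} for a pair of approximations $f^\pp$, $f^\qq$.
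Since $f^\pp_*$ is injective, the mapping cone of $f^\pp$ has homology $V/L^\pp$, and each class there has a unique representative in $K^\pp$.
The \bi{local duality map} $D : V_r/L^\pp_r \to H^{n-1-r}(A^\qq)$ is defined by requiring
\begin{align}\label{localD}
D(\alpha + L^\pp_r)(b) = \alpha \cdot f^\qq_* b, \qquad b \in H_{n-1-r}(A^\qq),
\end{align}
for $\alpha \in K^\pp_r$.
The \bi{$r$th local duality obstruction vanishes} if \eqref{localD} holds for all $\alpha \in V_r$.

\textit{Remark.}
In \cite{Ge}, the space $K^\pp_r$ appears as $\coker[IH^\pp_{r+1}(T) \to IH^\pp_{r+1}(T,\partial T)]$, and $D$ is written using the Lefschetz pairing of $T$.
The map $\delta_T$ identifies that cokernel with $K^\pp_r$, and Theorem \ref{lefschetz} turns that expression into \eqref{localD}.

\begin{lem}\label{obstruction}
All local duality obstructions vanish if and only if $L^\pp = (L^\qq)^\perp$.
\end{lem}
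\begin{proof}
Equation \eqref{localD} holds on $K^\pp$, so it holds on $V$ exactly when it holds on $L^\pp$.
There its left side is zero, so the condition is $L^\pp \subset (L^\qq)^\perp$.
Both of these spaces are complements of $K^\pp = (K^\qq)^\perp$, so inclusion is the same as equality.
\end{proof}

If $X$ is a Witt space over $k$, the natural map from lower to upper middle perversity intersection homology of $T$ is an isomorphism \cite[Section 9.1]{Fr}.
The two middle perversities then have the same kernel $K = K^\perp$ and the same approximations, called \bi{Witt approximations}.
The obstructions of a Witt approximation $f$ are those of the pair $f$, $f$.

\begin{thm}[Existence]\label{existence}
Approximations exist for every perversity, and for each $f^\pp$ there is an $f^\qq$ such that the obstructions of the pair vanish.
If $X$ is a Witt space and $n = 2m$, then some Witt approximation has vanishing obstructions.
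\end{thm}
\begin{proof}
If $L^\pp$ is any complement of $K^\pp$, then $L^\qq = (L^\pp)^\perp$ is a complement of $K^\qq$, and Lemma \ref{obstruction} applies.
In the Witt case, choose a complement $L_r$ of $K_r$ for each $r < m$, and let $L_{n-1-r}$ be its annihilator in $V_{n-1-r}$.
This defines $L$ exactly once in each degree, with $V = K \oplus L$ and $L = L^\perp$.
\end{proof}

\section{Global Construction}\label{Global}

\subsection{Intersection Space}
Fix an approximation $f : A \to C_\bullet(\partial M)$, of any perversity, and put $L = \im f_*$.
Its \bi{algebraic intersection space} $I$ is the mapping cone of the composition $A \to C_\bullet(\partial M) \subset C_\bullet(M)$:
\begin{align*}
I_r = C_r(M) \oplus A_{r-1}, \qquad d(c,a) = (\partial c - fa,\, -\partial a).
\end{align*}
With $h[c] = [c,0]$ and $g[c,a] = [a]$, the exact sequence of the cone is
\begin{align*}
H_r(A) \xrightarrow{\iota f_*} H_r(M) \xrightarrow{h} H_r(I) \xrightarrow{g} H_{r-1}(A) \xrightarrow{\iota f_*} H_{r-1}(M).
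\end{align*}
In particular, $H_\bullet(I)$ is finite-dimensional.
A cycle $(c,a)$ has $\partial c = fa$, so $v[c,a] = [c]$ defines a map $v : H_r(I) \to H_r(M,\partial M)$ with
\begin{align*}
vh = j, \qquad \delta v = f_* g.
\end{align*}

\begin{lem}\label{cone}
We have $\ker h = \iota L$, $\ \im v = \delta^{-1}L$, and $\ker v = h\iota V$.
\end{lem}
\begin{proof}
The first equality is exactness.

The identity $\delta v = f_*g$ gives $\im v \subset \delta^{-1}L$.
Conversely, suppose $\delta z = f_*a$.
Then $\iota f_* a = 0$, so $a = g\xi$ for some $\xi$, and $z - v\xi \in \ker\delta = \im j \subset \im v$.

If $v\xi = 0$, then $f_*g\xi = 0$.
As $f_*$ is injective, $\xi \in \ker g = \im h$.
Hence $\ker v = h(\ker j) = h\iota V$.
\end{proof}

\subsection{Duality}
Now let $I^\pp$ and $I^\qq$ be the algebraic intersection spaces of approximations $f^\pp$ and $f^\qq$.
We put perversity superscripts on $h$ and $v$ only where they are needed.
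Choose complements:
\begin{align*}
H_\bullet(I^\pp) = \im h^\pp \oplus E^\pp, \qquad H_\bullet(I^\qq) = \im h^\qq \oplus E^\qq.
\end{align*}

\begin{thm}[Duality]\label{duality}
If the local duality obstructions of $f^\pp$, $f^\qq$ vanish, then
\begin{align}\label{pairing}
(hx + e,\ hy + e') \;=\; jx \cdot y \;+\; ve \cdot y \;+\; x \cdot ve',
\end{align}
where $x, y \in H_\bullet(M)$, $e \in E^\pp$ and $e' \in E^\qq$, defines a perfect pairing $H_r(I^\pp) \times H_{n-r}(I^\qq) \to k$ for every $r$.
Consequently,
\begin{align*}
H_r(I^\pp) \cong H_{n-r}(I^\qq)^* = H^{n-r}(I^\qq).
\end{align*}
\end{thm}
\begin{proof}
By \eqref{adjoint} and Lemma \ref{obstruction}, $(\iota L^\qq)^\perp = \delta^{-1}\big((L^\qq)^\perp\big) = \delta^{-1}L^\pp$, and likewise with $\pp$ and $\qq$ exchanged.
By Lemma \ref{cone}, this says
\begin{align}\label{key}
(\ker h^\qq)^\perp = \im v^\pp, \qquad (\ker h^\pp)^\perp = \im v^\qq.
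\end{align}

Write $\xi = hx + e$ and $\eta = hy + e'$.
Since $vh = j$ and $jx \cdot y = x \cdot jy$, the right side of \eqref{pairing} equals both
\begin{align*}
v\xi \cdot y + x \cdot ve' \qquad \text{and} \qquad x \cdot v\eta + ve \cdot y.
\end{align*}
By \eqref{key}, the first expression is unchanged when an element of $\ker h^\qq$ is added to $y$, and the second is unchanged when an element of $\ker h^\pp$ is added to $x$.
So the pairing is well defined, and it satisfies
\begin{align}\label{compatible}
(\xi, hy) = v\xi \cdot y, \qquad (hx, \eta) = x \cdot v\eta.
\end{align}

Suppose $(\xi,\eta) = 0$ for all $\eta$.
The first identity in \eqref{compatible} and Lefschetz duality give $v\xi = 0$, so $\xi = hx$ for some $x$ by Lemma \ref{cone}.
The second identity then gives $x \in (\im v^\qq)^\perp = \ker h^\pp$.
Thus $\xi = 0$.
The same argument applies in the other variable, so the pairing is perfect.
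\end{proof}

A \bi{topological intersection approximation} is a continuous map into $\partial T$ that induces an algebraic approximation on singular chains.
Its \bi{topological intersection space} is the mapping cone of the resulting map into $M$.

\begin{cor}\label{topological}
If the local duality obstructions of two topological approximations of perversities $\pp$ and $\qq$ vanish, then their topological intersection spaces satisfy $\tilde{H}_r(I^\pp X) \cong \tilde{H}^{n-r}(I^\qq X)$.
\end{cor}
\begin{proof}
The reduced homology of a topological mapping cone is the homology of the algebraic mapping cone.
\end{proof}

\begin{ex}
For the projective cone on a nodal cubic, \cite[Section 6]{Ge} finds $M \cong S^1 \times D^3$ and the rational approximation $S^2 \hookrightarrow S^1 \times S^2$.
Here $L = V_0 \oplus V_2 = L^\perp$.
The space $\im h$ is spanned by $h[S^1]$, and $E$ is spanned by a class $e$ with $ve = [D^3]$.
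Formula \eqref{pairing} reads $(e, h[S^1]) = [D^3] \cdot [S^1] = \pm 1$. $\sslash$
\end{ex}

\section{Intersection Space Pairing}\label{Pairing}

\subsection{Denotations and Assumptions}
In this section $X$ is a Witt space of even dimension $n$, and $f$ is any Witt approximation with vanishing obstructions.
Put $H = H_\bullet(I)$.
We use a single complement $E$ of $\im h$ in both variables of \eqref{pairing}, and denote the resulting pairing by $(-,-)_E$.
Annihilators in $H$ refer to this pairing.

Exchanging the variables in \eqref{pairing} preserves the first term, by \eqref{adjoint}, and swaps the other two, in each case with the sign $(-1)^{|\xi||\eta|}$.
This gives the first of the three facts
\begin{align}\label{facts}
(\eta,\xi)_E = (-1)^{|\xi||\eta|}(\xi,\eta)_E, \qquad E \subset E^\perp, \qquad (\im h)^\perp = \ker v \subset \im h.
\end{align}
The second is read off from \eqref{pairing}, and the third from \eqref{compatible} and Lemma \ref{cone}.

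\subsection{Families of Sections}
This subsection serves only to show that our pairings are the ones in Geske's signature theorem.

A \bi{family of sections} \cite[Section 7.2]{Ge} consists of a section $s : \im v \to H$ of $v$ and a retraction $\rho : H \to H_\bullet(M)/\ker h$ of the injection induced by $h$.
Equivalently, it consists of a complement $S = \im s$ of $\ker v$ and a complement $E = \ker\rho$ of $\im h$.
The associated pairing on $H = h\iota V \oplus S$ is defined by
\begin{align*}
\langle h\iota\alpha,\, \eta\rangle &= \alpha \cdot f_*g\eta &&(\alpha \in V,\ \eta \in H),\\
\langle \xi,\, hy + e\rangle &= v\xi \cdot y &&(\xi \in S,\ y \in H_\bullet(M),\ e \in E).
\end{align*}
With $P = s(\im j)$, the family is \bi{untwisted} if $P \subset \im h$, $E \subset S$ and $\langle E, P\rangle = 0$.

\begin{prop}\label{untwisted}
For each complement $E$ of $\im h$ there is exactly one untwisted family $(S,E)$, given by $S = E^\perp$.
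Its pairing is $(-,-)_E$.
\end{prop}
\begin{proof}
Consider any family $(S,E)$.
We have $\alpha \cdot f_*g\eta = \alpha \cdot \delta v\eta = \iota\alpha \cdot v\eta$.
So by \eqref{compatible}, the pairings $\langle -,-\rangle$ and $(-,-)_E$ agree on $\ker v \times H$ and on $S \times \im h$, and hence on $H \times \im h$.

Since $v^{-1}(\im j) = \im h + \ker v = \im h$, we have $P = S \cap \im h$.
Thus $P \subset \im h$ always holds, and $E \subset S$ implies $S = P \oplus E$.
As $E \subset E^\perp$, the family is therefore untwisted exactly when $E \subset S \subset E^\perp$.
But $E^\perp$ contains $E$ and is itself a complement of $(\im h)^\perp = \ker v$, so this condition means $S = E^\perp$.
In that case both pairings vanish on the remaining block $S \times E$.
\end{proof}

\subsection{Signature}
The intersection form of $M$ is the form $(jx, jy) \mapsto jx \cdot y$ on $\im j$.
It is well defined and graded symmetric by \eqref{adjoint}, and nondegenerate by Lefschetz duality.
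When $k = \Q$ and $n = 4d$, its signature in degree $2d$ is the \bi{Novikov signature} of $M$.

\begin{thm}[Signature]\label{signature}
Let $n = 4d$.
Each pairing $(-,-)_E$, and so the pairing of each untwisted family, is symmetric on $H_{2d}(I)$.
For $k = \Q$, its signature there is the Novikov signature of $M$.
\end{thm}
\begin{proof}
Symmetry is part of \eqref{facts}.
Choose a complement $P$ of $\ker v$ in $\im h$.
Since $(hx,hy)_E = jx \cdot y$, the isomorphism $v : P \to \im j$ is an isometry onto the intersection form of $M$.
So $P$ is nondegenerate, and $H = P \oplus P^\perp$ is an orthogonal sum of nondegenerate subspaces.
By \eqref{facts},
\begin{align*}
\ker v = (P \oplus \ker v)^\perp = P^\perp \cap (\ker v)^\perp.
\end{align*}
That is, $\ker v$ is its own annihilator in $P^\perp$.
In degree $2d$ it is therefore an isotropic subspace of $(P^\perp)_{2d}$ of half the dimension.
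Over $\Q$ it meets every definite subspace trivially, so neither index of inertia of $(P^\perp)_{2d}$ exceeds half the dimension, and that summand has signature zero.
The signature of $H_{2d}(I)$ is thus the signature of $P_{2d}$, which is the Novikov signature.
\end{proof}

\textit{Remark.}
The proofs of nondegeneracy and of the signature formula use the pairing only through \eqref{compatible} and, for the signature, graded symmetry.
Hence every pairing that satisfies \eqref{compatible} is perfect, and for $k = \Q$ and $n = 4d$ every graded symmetric one has the Novikov signature.

\end{document}
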